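\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.76}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{Semimartingale property and endpoint asymptotics\\ for bridges of H\"ormander diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We condition a degenerate diffusion on a manifold on its position at time $T$. We prove that the resulting bridge is a semimartingale on the closed interval $[0,T]$ whenever the weak H\"ormander condition holds at the terminal point. Brackets of any length are allowed, and no compactness, completeness or growth assumption is made. We then find the exact rate at which the drift of the bridge explodes: its energy up to time $T-s$ is almost surely asymptotic to $\nu\log(1/s)$, with Gaussian fluctuations, where $\nu$ is the homogeneous dimension at the terminal point. For analytic coefficients and almost every terminal point, no bracket condition is needed. For smooth coefficients, an example shows that hypoellipticity alone is not enough.

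\smallskip
\noindent{\small{\em AMS 2020 Classification}: 60H10, 60J60, 60G48, 58J65, 35H10}

\section{Introduction}

Let $X$ solve, on a manifold $M$, the Stratonovich equation
\begin{equation}\label{sde}
X_0=x,\qquad dX_t=V_0(t,X_t)\,dt+\sum_{i=1}^d V_i(t,X_t)\circ dW^i_t,
\end{equation}
where $W$ is a Brownian motion in $\R^d$ and the vector fields are smooth. Fix $T>0$ and $y\in M$, and let $g(t,z)$ be the density at $y$ of $X_T$ given $X_t=z$. Conditioning on $X_T=y$ adds a drift to the noise. For $t<T$,
\begin{equation}\label{drift}
dW_t=dB_t+u_t\,dt,\qquad u^i_t=V_i\log g(t,X_t),
\end{equation}
where $B$ is a Brownian motion under the conditioned law.

The drift $u$ explodes at time $T$, and it is not square integrable even for the Brownian bridge on the line. The question is whether it is integrable, so that the bridge is a \emph{semimartingale up to and including the terminal time}. This is the property that makes It\^o calculus available along the whole pinned path.

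In this paper we give a positive answer under the \emph{weak H\"ormander condition}, assumed at the single point $(T,y)$. We also show that $u_t$ has exact order $(T-t)^{-1/2}$, and that the constant in its mean square is an integer determined by the brackets at $(T,y)$. Two further results describe what happens without a bracket condition. The semimartingale property holds for all analytic equations, at almost every endpoint, and it can fail for a smooth equation with hypoelliptic generator.

\head{Bridges and the semimartingale property.}
For Brownian motion on a compact Riemannian manifold the result is due to Bismut \cite{Bismut}. It underlies the analysis of pinned Wiener measure, see Driver \cite{Driver}. G\"uneysu \cite{Guneysu} extended it to all complete Riemannian manifolds. In the flat case, Jeulin and Yor \cite{JY} determined which stochastic integrals remain semimartingales once the endpoint is known. Conditioning on Gaussian variables, which covers linear equations, is treated in \cite{CMJ}.

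The closest earlier work is that of Li \cite{Li}. She considered the problem for hypoelliptic diffusions on compact manifolds, and proved the semimartingale property under the two-step \emph{strong} H\"ormander condition, which asks that $V_1,\dots,V_d$ and the brackets $[V_i,V_j]$, $i,j\ge1$, span the tangent space. Pointwise bounds on logarithmic derivatives of sub-Riemannian heat kernels are also available away from abnormal minimizers \cite{NS}. As far as we know, the problem has remained open for general structures of higher step, and for nonlinear equations in which the drift is needed to generate the tangent space.

The usual approach is to estimate the gradient of $\log g$. Under the weak H\"ormander condition this is delicate: $g$ may vanish at points $(t,z)$, $t<T$, arbitrarily close to $(T,y)$. Even under the strong condition the heat kernel may be exponentially small on the diagonal \cite{BAL}. We use no lower bound on $g$. By the relation between entropy and energy, familiar from F\"ollmer's work \cite{Follmer}, an upper bound on $g$ controls $\int_0^t|u|^2$ by a logarithm. This is enough for the integrals of $|u|$ over dyadic time intervals to be summable.

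For the exact asymptotics we center $g$ along the flow of the drift and dilate each coordinate at its own rate. This is the nilpotent approximation of \cite{RS,Hermes,Bellaiche}, which is combined with uniform hypoelliptic estimates in \cite{CHT}. For chains of equations, the same centering and scaling give the density bounds of \cite{DM} and the derivative bounds and local limit theorem of \cite{Pigato}.

\head{Applications.}
Degenerate bridges have to be simulated in statistical inference for discretely observed diffusions \cite{BMS}. The process $u$ is also the information drift of an agent who knows $X_T$ in advance, and its energy measures the value of this knowledge \cite{AIS}. We return to both points in Section \ref{sec:appl}.

\head{Plan of the paper.}
Section \ref{sec:setting} contains the hypotheses, the statements and some examples. The semimartingale property is proved in Section \ref{sec:semi}, and the asymptotics in Section \ref{sec:asym}. Section \ref{sec:beyond} deals with analytic equations and with the counterexample. Three known tools are recalled in the appendix.

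\section{Setting and results}\label{sec:setting}

The manifold $M$ has dimension $n\geq1$ and no boundary, and $V_0,\dots,V_d$ are smooth on $\R\times M$. The solution of \eqref{sde} may explode. It is then sent to a cemetery point, where all functions vanish. On $N=\R\times M$ we set
\[
Z_0=\partial_t+V_0,\qquad Z_i=V_i\quad(1\le i\le d),\qquad \cA=Z_0+\frac12\sum_{i=1}^dZ_i^2,
\]
and we write $\xi_t=(t,X_t)$, $o=(0,x)$, $\mathbf e=(T,y)$. For a function $f$, the vector $(Z_1f,\dots,Z_df)$ is denoted by $Zf$.

\begin{itemize}
\item[$(D_1)$] We give weight $2$ to $Z_0$ and weight $1$ to $Z_1,\dots,Z_d$. The weight of an iterated bracket is the sum of the weights of its entries. Consider $Z_1,\dots,Z_d$ together with all brackets of length at least two of $Z_0,\dots,Z_d$. For $\eta\in N$, let $\cV_k(\eta)$ be the span of the values at $\eta$ of those fields in this family that have weight at most $k$. In particular $\cV_0(\eta)=\{0\}$.
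\item[$(D_2)$] The \emph{homogeneous dimension} at the endpoint is
\[
\nu=\nu(T,y)=\sum_{k\geq1}k\,\big(\dim\cV_k(\mathbf e)-\dim\cV_{k-1}(\mathbf e)\big).
\]
\end{itemize}

\head{Assumptions.}
\begin{itemize}
\item[$(H_1)$] Weak H\"ormander condition at the endpoint: $\cV_k(\mathbf e)=T_yM$ for some $k$.
\end{itemize}
We call $\cH\subset N$ the open set of points at which this condition holds. By Lemma \ref{lem:green} below, for $t<T$ and $z\in M$ the law of $X_T$ given $X_t=z$ has a smooth density near $y$. Its value at $y$ is $g(t,z)$. A change of the smooth reference measure only multiplies $g$ by a constant. For the bridge to be defined we need
\begin{itemize}
\item[$(H_2)$] $g(0,x)>0$.
\end{itemize}
Let $W$ be the canonical process on $\Omega=C([0,T),\R^d)$, with filtration $(\cF_t)_{t<T}$ and Wiener measure $\PP$.
\begin{itemize}
\item[$(D_3)$] The process $R_t=g(\xi_t)/g(o)$, $t<T$, is a martingale, again by Lemma \ref{lem:green}. The \emph{bridge law} $\PP^y$ is the unique probability on $\Omega$ which equals $R_t\,\PP$ on each $\cF_t$; see \cite[Theorem 1.3.5]{SV}.
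\end{itemize}
On each $\cF_t$, this is the limit of $\PP$ conditioned on $X_T$ lying in a ball that shrinks to $y$. Under $\PP^y$ we use the usual augmentation of the filtration, and $\E^y$ is the expectation.

\begin{theorem}\label{thm:semi}
Assume $(H_1)$ and $(H_2)$. Under $\PP^y$, the processes $W$ and $X$ extend to continuous semimartingales on $[0,T]$, equation \eqref{sde} holds on $[0,T]$, and $X_T=y$. We have $W_t=B_t+\int_0^tu_r\,dr$, where $B$ is a Brownian motion and, for some $c>0$,
\begin{equation}\label{gauss}
\E^y\exp\Big(c\Big(\int_0^T|u_t|\,dt\Big)^2\Big)<\infty .
\end{equation}
One can take $u_t=Z\log g(\xi_t)$ whenever $\xi_t\in\cH$.
\end{theorem}

From now on $u$ is such a version, and $A_t=\int_0^t|u_r|^2dr$ is its energy.

\begin{theorem}\label{thm:asym}
Assume $(H_1)$ and $(H_2)$. The following hold under $\PP^y$.

\noindent(i) As $s\downarrow0$, the vector $\sqrt s\,u_{T-s}$ converges in law to a vector $U$ with $U\ne0$ almost surely and $\E|U|^2=\nu$. Moreover, for every small enough neighborhood $O'$ of $\mathbf e$,
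\[
s\,\E^y\big[|u_{T-s}|^2;\ \xi_{T-s}\in O'\big]\longrightarrow\nu .
\]
(ii) As $s\downarrow0$,
\[
\frac{A_{T-s}}{\log(1/s)}\longrightarrow\nu\quad\text{almost surely},\qquad
\frac{A_{T-s}-\nu\log(1/s)}{\sqrt{\log(1/s)}}\longrightarrow\mathcal N(0,4\nu)\quad\text{in law}.
\]
(iii) Let $\sigma\in L^2(0,T)$ be deterministic. The $\R^d$-valued process $\int_0^t\sigma(r)\,dW_r$, $t<T$, extends to a continuous semimartingale on $[0,T]$ if and only if
\[
\int_0^T\frac{|\sigma(t)|}{\sqrt{T-t}}\,dt<\infty .
\]
\end{theorem}

In the next two statements $(H_1)$ is dropped.

\begin{theorem}\label{thm:analytic}
Suppose that $M$ is a real analytic manifold and that $V_0,\dots,V_d$ are analytic on $\R\times M$. Then, for almost every $y\in M$ with respect to the law of $X_T$, the processes $W$ and $X$ are semimartingales on $[0,T]$ under $\PP(\,\cdot\mid X_T=y)$. The drift of $W$ satisfies \eqref{gauss}, and $A_{T-s}/\log(1/s)\to\nu(T,y)$ almost surely.
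\end{theorem}

\begin{theorem}\label{thm:counter}
There is an equation \eqref{sde} on $\R^2$, with $d=1$ and smooth bounded coefficients, such that $\cA$ and its adjoint are hypoelliptic on $\R\times\R^2$, all transition densities are smooth and positive, and for all $x,y$ the bridge from $(0,x)$ to $(T,y)$ is not a semimartingale on $[0,T]$.
\end{theorem}

\subsection{Comments and relation to earlier results}

Theorem \ref{thm:semi} contains the semimartingale statements of \cite{Bismut,Guneysu,Li}. Away from the endpoint the equation may be arbitrarily degenerate, and $g$ need not be differentiable there. For this reason we define $u$ by martingale representation, and identify it with \eqref{drift} only on $\cH$.

The probabilistic part of the proof is a general criterion, Lemma \ref{lem:entropy}. If $R_{T-s}\le e^{h(s)}$, with $h\geq 1$ nonincreasing, then the drift is integrable provided that
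\begin{equation}\label{test}
\int_0^T\sqrt{h(s)/s}\;ds<\infty .
\end{equation}
Under uniform global hypotheses, the polynomial density bounds of Kusuoka and Stroock \cite{KS} already give \eqref{test}. The rest of Section \ref{sec:semi} serves to localize the hypotheses and to prepare Theorem \ref{thm:asym}.

Condition \eqref{test} holds if $h(s)=O(s^{-1}|\log s|^{-\beta})$ with $\beta>2$. In the example of Theorem \ref{thm:counter} one can take $\beta=2$, so this threshold cannot be lowered. The example has time-dependent coefficients, and we do not give an autonomous one.

For the Brownian bridge, Theorem \ref{thm:asym}(iii) is the criterion of Jeulin and Yor \cite{JY} for deterministic integrands. Thus the criterion does not depend on the geometry, which enters only through the law of $U$ and the constant $\nu$.

\subsection{Chains, Carnot groups and guided proposals}\label{sec:appl}

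Consider a chain $X=(X^1,\dots,X^m)$ with blocks in $\R^d$:
\[
dX^1_t=b_1(t,X_t)\,dt+\Sigma(t,X_t)\circ dW_t,\qquad
dX^j_t=b_j(t,X^{j-1}_t,\dots,X^m_t)\,dt\quad(2\le j\le m).
\]
Suppose that $\Sigma$ and the Jacobians $\partial b_j/\partial x^{j-1}$ are invertible at $(T,y)$. Each bracket with $Z_0$ reaches exactly one more block, so $\cV_{2j-1}(\mathbf e)=\cV_{2j}(\mathbf e)$ consists of the first $j$ blocks. Hence $\nu=m^2d$. Theorems \ref{thm:semi} and \ref{thm:asym} apply whenever $(H_2)$ holds, with no growth condition on the coefficients.

For Langevin dynamics this gives $\nu=4d$. In a one-asset local volatility model, knowledge of the terminal price gives $\nu=1$, while knowledge of the terminal price and of its time average gives $\nu=4$. For horizontal Brownian motion on a Carnot group with layers $\mathfrak g_k$, we get $\nu=\sum_k k\dim\mathfrak g_k$.

Theorem \ref{thm:asym} also restricts the proposals that can be used to simulate a bridge by reweighting. If a law on $\Omega$ is equivalent to $\PP^y$, then by Girsanov's theorem its drift differs from $u$ by a process with paths in $L^2(0,T)$. Its energy must therefore also be asymptotic to $\nu\log(1/s)$.

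\section{The semimartingale property}\label{sec:semi}

In this section and the next we do not use the product structure of $N$. This will matter for Theorem \ref{thm:analytic}. We only use that $N$ is a manifold of dimension $n+1\geq2$ with a smooth function $\tau$ (time) such that
\begin{equation}\label{frame}
Z_0\tau=1,\qquad Z_i\tau=0\quad(1\le i\le d),\qquad \tau(o)=0,\qquad\tau(\mathbf e)=T,
\end{equation}
and that $\xi$ is the maximal solution of $d\xi=Z_0\,dt+\sum_iZ_i\circ dW^i$. Then $\cH$ is the set where the Lie algebra generated by $Z_0,\dots,Z_d$ spans $TN$, and $(H_1)$ says that $\mathbf e\in\cH$. Constants $C$ may change from line to line.

From the family in $(D_1)$ choose $Y_1,\dots,Y_n$, with weights $w_1,\dots,w_n$, so that for each $k$ the vectors $Y_j(\mathbf e)$ with $w_j\le k$ form a basis of $\cV_k(\mathbf e)$. Then $\sum_jw_j=\nu$. Near $\mathbf e$ we use the coordinates
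\[
(r,z)\longmapsto\exp(rZ_0)\circ\exp(z_1Y_1)\circ\dots\circ\exp(z_nY_n)(\mathbf e).
\]
In these coordinates $\mathbf e=0$, $\tau=T+r$, $Z_0=\partial_r$, and $Z_i=\sum_ja_{ij}(r,z)\partial_{z_j}$ for $i\geq1$. We fix a box $O=(-a,a)^{n+1}$ whose closure lies in the chart and in $\cH$. Densities and adjoints in a chart refer to Lebesgue measure. We set
\[
\Delta_\ve(r,z)=(\ve^2r,\ve^{w_1}z_1,\dots,\ve^{w_n}z_n),\qquad
\rho(r,z)=|r|^{1/2}+\sum_j|z_j|^{1/w_j},
\]
and
\[
Z_i^\ve=\sum_j\ve^{1-w_j}(a_{ij}\circ\Delta_\ve)\,\partial_{z_j},\qquad
\cA_\ve=\partial_r+\frac12\sum_{i=1}^d(Z_i^\ve)^2 .
\]
The first lemma is the standard fact that such coordinates are privileged \cite{Hermes,Bellaiche}. We recall the proof, since the drift has weight two.

\begin{lemma}\label{lem:nil}
The fields $Z_i^\ve$ extend smoothly to $\ve=0$. The limits $\hat Z_i$ have polynomial coefficients and zero divergence. The fields $\partial_r,\hat Z_1,\dots,\hat Z_d$ satisfy H\"ormander's condition everywhere on $\R^{n+1}$.
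\end{lemma}

\begin{proof}
By the definition of the coordinates,
\begin{equation}\label{mono}
\partial_r^{\alpha_0}\partial_{z_1}^{\alpha_1}\cdots\partial_{z_n}^{\alpha_n}f(0)=Y_n^{\alpha_n}\cdots Y_1^{\alpha_1}Z_0^{\alpha_0}f(\mathbf e).
\end{equation}
Call $2\alpha_0+\sum_j w_j\alpha_j$ the weight of this derivative. Let $S_1,\dots,S_l$ be taken among $Z_0,\dots,Z_d$ and their iterated brackets, with total weight at most $k$. We claim that $f\mapsto S_1\cdots S_lf(\mathbf e)$ is a linear combination of derivatives \eqref{mono} of weight at most $k$.

We use induction on $l$. Exchanging two adjacent factors changes the product by one with $l-1$ factors and the same weight. The leftmost factor enters only through its value at $\mathbf e$. Unless it is $Z_0$, it can thus be replaced by a linear combination, with constant coefficients, of fields $Y_j$ of no larger weight. We bring each factor to the left in turn, replace it, and finally reorder. This proves the claim.

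Apply the claim to $f=z_j$. Together with \eqref{mono}, it shows that all derivatives of $a_{ij}=Z_iz_j$ of weight less than $w_j-1$ vanish at $0$. By Taylor's formula, $\ve^{1-w_j}a_{ij}\circ\Delta_\ve$ extends smoothly to $\ve=0$. The limit is a polynomial, homogeneous of degree $w_j-1$ under the dilations. It cannot depend on $z_j$, so $\hat Z_i$ has zero divergence.

Let $\hat Y_j$ be the bracket of $\partial_r,\hat Z_1,\dots,\hat Z_d$ formed in the same way as $Y_j$. It is the limit of $\ve^{w_j}\Delta_\ve^*Y_j$. The determinant of these $n$ fields at a point $\eta$ equals $\det(Y_1,\dots,Y_n)(\Delta_\ve\eta)$, which tends to $1$. Hence $\det(\hat Y_1,\dots,\hat Y_n)\equiv1$.
\end{proof}

For the diffusion started at $\eta\in N$, put $P_tf(\eta)=\E_\eta f(\xi_t)$ and $Gf=\int_0^\infty P_tf\,dt$. Since $\tau$ grows at unit speed along $\xi$, the Green measure $f\mapsto Gf(\eta)$ has no atoms, and its mass on a compact set is bounded uniformly in $\eta$.

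\begin{lemma}\label{lem:green}
(a) The Green measure has a smooth density $G(\eta,\cdot)$ on $O\setminus\{\eta\}$. If $T+r>\tau(\eta)$ and $|r|<a$, then $G(\eta,(r,\cdot))$ is the density, within $O$, of the point at which $\xi$ crosses $\{\tau=T+r\}$.

\noindent(b) Set $g(\eta)=G(\eta,\mathbf e)$ for $\eta\ne\mathbf e$. For each neighborhood $O'$ of $\mathbf e$,
\begin{equation}\label{far}
0\le g(\eta)\le C\,(T-\tau(\eta))_+\qquad(\eta\notin O').
\end{equation}
Under $\PP$, the process $g(\xi_t)$, $t<T$, is a martingale.

\noindent(c) The function $g$ is smooth on $\cH\setminus\{\mathbf e\}$ and satisfies $\cA g=-\delta_{\mathbf e}$ on $O$. Moreover,
\begin{equation}\label{slice}
\sup_{|r|<a}\int_{[-a/2,a/2]^n}g(r,z)\,dz<\infty .
\end{equation}
\end{lemma}

\begin{proof}
(a) It\^o's formula gives $G\cA f=-f$ for $f\in C_c^\infty(N)$. So in any chart contained in $\cH$ the Green measure solves $\cA^*G(\eta,\cdot)=-\delta_\eta$. The adjoint has the form $\frac12\sum_i Z_i^2-Z_0+\sum_i c_iZ_i+c_0$, and therefore satisfies H\"ormander's condition. By Lemma \ref{lem:hypo}, the Green measure has a smooth density on $\cH\setminus\{\eta\}$. The same lemma shows that
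\begin{equation}\label{unif}
G(\eta,\cdot)\ \text{ is bounded in $C^1$ on a neighborhood of $\mathbf e$, uniformly in $\eta\notin O'$.}
\end{equation}
Tested against a continuous compactly supported function of $z$, the statement on crossings holds for almost every $r$, by the definition of $G$. Both sides are continuous in $r$, so it holds for every $r$.

(b) The density $G(\eta,(r,0))$ vanishes when $T+r<\tau(\eta)$. With \eqref{unif}, this gives \eqref{far}. Now let $\psi$ run through an approximation of $\delta_0$ on the slice $\{r=0\}$. For fixed $t<T$, by (a) and \eqref{unif},
\[
\E[\psi(\xi_T)\mid\cF_t]=\int\psi(z)\,G(\xi_t,(0,z))\,dz\longrightarrow g(\xi_t)
\]
uniformly. The martingale property follows.

(c) Let $f\in C_c^\infty(N)$, and let $F=Gf$, a bounded Borel function. We first show that $F$ is smooth on $\cH$, with $\cA F=-f$.

Take a test function $\phi$ in a chart contained in $\cH$. Let $\tilde P_t$ be the semigroup of an equation on $\R^{n+1}$ whose vector fields are smooth, have compact support, and equal $Z_0,\dots,Z_d$ near $\supp\phi$. The backward equation gives
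\begin{equation}\label{weak}
\int\phi\,(\tilde P_t\psi-\psi)=\int_0^t\!\!\int(\cA^*\phi)\,\tilde P_{t'}\psi\;dt'
\end{equation}
for $\psi\in C_c^\infty$. Both sides are finite signed measures in $\psi$, so \eqref{weak} holds for bounded Borel $\psi$. Choose $\psi=F$ near $\supp\phi$. Starting from $\supp\phi$, the probability of leaving a fixed neighborhood of it before time $t$ is $o(t)$. Hence, uniformly on $\supp\phi$,
\[
\tilde P_t\psi-\psi=P_tF-F+o(t)=-tf+o(t).
\]
Dividing \eqref{weak} by $t$, we get $\int F\,\cA^*\phi=-\int f\phi$.

By H\"ormander's theorem, $F$ agrees almost everywhere on $\cH$ with a smooth function $F^\sharp$. For $\eta\in\cH$, the average $t^{-1}\int_0^tP_{t'}F(\eta)\,dt'$ tends to $F(\eta)$ as $t\downarrow0$. It also tends to $F^\sharp(\eta)$, because the Green measure is absolutely continuous on $\cH$. So $F=F^\sharp$ on $\cH$.

Now take $f_\delta\geq0$ of integral one, supported in the ball of radius $\delta$ about $0$, and set $F_\delta=Gf_\delta$. By \eqref{unif}, $F_\delta\to g$ uniformly outside each neighborhood of $\mathbf e$. By Lemma \ref{lem:hypo}, $g$ is smooth on $\cH\setminus\{\mathbf e\}$.

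Choose $b\in C_c^\infty((-a,a)^n)$ with $b\geq0$ and $b=1$ on $[-a/2,a/2]^n$. Put $m_\delta(r)=\int F_\delta(r,z)b(z)\,dz$. Then $m_\delta(r)=0$ for $r\geq\delta$, and
\[
m_\delta'(r)=-\int f_\delta\, b\,dz-\frac12\sum_i\int F_\delta\,(Z_i^*)^2b\,dz .
\]
The last sum is at most $C(m_\delta(r)+1)$ in absolute value, since $F_\delta$ is uniformly bounded where $b\ne1$. Gronwall's lemma gives $m_\delta\le C$. This proves \eqref{slice}. It also shows that $F_\delta\to g$ in $L^1(O)$, and hence $\cA g=-\delta_{\mathbf e}$.
\end{proof}

Upper bounds of the following kind go back to \cite{NSW}. We derive them by scaling, which also gives the compactness needed in Section \ref{sec:asym}.

\begin{lemma}\label{lem:scale}
Let $g_\ve=\ve^\nu g\circ\Delta_\ve$. On each compact subset of $\R^{n+1}\setminus\{0\}$, the functions $g_\ve$ and each of their derivatives stay bounded as $\ve\downarrow0$. In a punctured neighborhood of $\mathbf e$,
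\begin{equation}\label{near}
g\le C|r|\,\rho^{-\nu-2},\qquad |Zg|^2\le C\rho^{-\nu-2}\,g .
\end{equation}
In particular, $g(\eta)\le C(T-\tau(\eta))^{-\nu/2}$ for all $\eta$ with $0\le\tau(\eta)<T$.
\end{lemma}

\begin{proof}
The Jacobian of $\Delta_\ve$ is $\ve^{\nu+2}$, so $\cA_\ve g_\ve=-\delta_0$. For fixed $K$ and small $\ve$, \eqref{slice} gives
\[
\int_{\rho<K}g_\ve=\ve^{-2}\int_{\rho<K\ve}g\le CK^2 .
\]
The first assertion now follows from Lemmas \ref{lem:nil} and \ref{lem:hypo}.

Since $g_\ve$ vanishes for $r\geq0$, we get $g_\ve\le C|r|$ on $\{\rho=1\}$. Since $g_\ve\geq0$, Lemma \ref{lem:glaeser} gives $|Z^\ve g_\ve|^2\le Cg_\ve$ on the same set. Any point $\eta\neq0$ close to $0$ is the image under $\Delta_\ve$, with $\ve=\rho(\eta)$, of a point of $\{\rho=1\}$. As $(Zg)\circ\Delta_\ve=\ve^{-\nu-1}Z^\ve g_\ve$, we obtain \eqref{near}. The last assertion follows from $\rho\geq|r|^{1/2}$ and \eqref{far}.
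\end{proof}

The next lemma does not refer to the diffusion.

\begin{lemma}\label{lem:entropy}
Let $(R_t)_{t<T}$ be a nonnegative $\PP$-martingale with $R_0=1$, and let $\mathbb Q$ be the probability equal to $R_t\PP$ on each $\cF_t$. Under $\mathbb Q$ there are a Brownian motion $B$ and a predictable process $u$ such that, for $t<T$,
\begin{equation}\label{logR}
W_t=B_t+\int_0^tu_r\,dr,\qquad \log R_t=\int_0^tu_r\cdot dB_r+\frac12A_t,\qquad A_t=\int_0^t|u_r|^2dr .
\end{equation}
Suppose that $R_{T-s}\le e^{h(s)}$, where $h\geq1$ is nonincreasing on $(0,T]$. Then, for $p\geq1$ and an absolute constant $C$,
\[
\Big\|\int_0^T|u_t|\,dt\Big\|_{L^p(\mathbb Q)}\le C\sqrt p\int_0^T\sqrt{h(s)/s}\;ds .
\]
\end{lemma}

\begin{proof}
Take the continuous version of $R$, and write $dR=K\cdot dW$ by martingale representation. Under $\mathbb Q$, the process $R$ does not vanish on $[0,T)$. With $u=K/R$, the identities \eqref{logR} are Girsanov's theorem and It\^o's formula.

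By \eqref{logR},
\[
R_t^{-1/2}e^{A_t/8}=\exp\Big(-\frac12\int_0^tu_r\cdot dB_r-\frac18A_t\Big).
\]
This is a positive local martingale under $\mathbb Q$, so its mean is at most $1$. Therefore
\[
\mathbb Q(A_{T-s}>\lambda)\le e^{h(s)/2-\lambda/8},\qquad\text{and so}\qquad \|A_{T-s}^{1/2}\|_{L^p(\mathbb Q)}\le C\sqrt{p\,h(s)} .
\]
Let $s_k=2^{-k}T$. The Cauchy--Schwarz inequality on each interval $[T-s_{k-1},T-s_k]$ gives
\[
\int_0^T|u_t|\,dt\le\sum_{k\geq1}\sqrt{s_k\,A_{T-s_k}} .
\]
We take $L^p$ norms and use $\sqrt{s\,h(s)}\le2\int_{s/2}^s\sqrt{h(r)/r}\,dr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
By Lemma \ref{lem:scale}, we may apply Lemma \ref{lem:entropy} with $h(s)=C+\frac\nu2\log(T/s)$. The moment bounds imply \eqref{gauss}. Thus $W=B+\int u\,dt$ extends to a continuous semimartingale on $[0,T]$.

Since $g$ vanishes at the cemetery, $\xi$ does not explode before $T$ under $\PP^y$. It solves its equation on $[0,T)$, because $\PP^y\ll\PP$ on each $\cF_t$. Now consider the maximal solution of that equation driven by the semimartingale $W$ on $[0,T]$; see \cite[Chapter 1]{Hsu}. It coincides with $\xi$ on $[0,T)$. On almost every path, it is either defined at time $T$ or leaves every compact set for good as $t\uparrow T$.

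For any neighborhood $O'$ of $\mathbf e$, \eqref{far} gives
\begin{equation}\label{out}
\PP^y(\xi_{T-s}\notin O')=\E[R_{T-s};\ \xi_{T-s}\notin O']\le Cs .
\end{equation}
So the second alternative has probability zero. Hence $\xi$ is a semimartingale on $[0,T]$, and $\xi_T=\mathbf e$.

Finally, on the open set of times $t<T$ at which $\xi_t\in\cH$, the continuous version of $R$ coincides with $g(\xi_t)/g(o)$, where $g$ is smooth. Quadratic covariation is local, so $K_t=Zg(\xi_t)/g(o)$ for almost every such $t$. This identifies $u$.
\end{proof}

\section{Asymptotics at the endpoint}\label{sec:asym}

We first identify the limit of the rescaled kernels. We write $\hat\cA=\partial_r+\frac12\sum_i\hat Z_i^2$.

\begin{lemma}\label{lem:limit}
As $\ve\downarrow0$, the functions $g_\ve$ converge in $C^\infty_{\rm loc}(\R^{n+1}\setminus\{0\})$ to a function $\hat g\geq0$, with $\hat\cA\hat g=-\delta_0$ and $\hat g\circ\Delta_\lambda=\lambda^{-\nu}\hat g$ for $\lambda>0$. The function $q=\hat g(-1,\cdot)$ belongs to the Schwartz class.
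\end{lemma}

\begin{proof}
By Lemma \ref{lem:scale} the family is relatively compact, and $g_\ve\le C\rho^{-\nu}$. The function $\rho^{-\nu}$ is locally integrable on $\R^{n+1}$. So every limit point solves $\hat\cA\hat g=-\delta_0$, vanishes for $r>0$, and tends to $0$ at infinity.

Let $v$ be the difference of two limit points. Then $\hat\cA v=0$, so $v$ is smooth on $\R^{n+1}$. Suppose that $v$ takes a positive value. For small $\kappa>0$, the function $v+\kappa r$ then attains its maximum over $\{r\le0\}$ at a point with $r<0$. At that point $\hat\cA v\le-\kappa$, a contradiction. The same applies to $-v$, so the limit is unique.

Homogeneity follows from $g_{\lambda\ve}=\lambda^\nu g_\ve\circ\Delta_\lambda$. As $\hat g$ is smooth off the origin and vanishes for $r>0$, each of its derivatives is $O(|r|^k)$ on $\{\rho=1\}$, for every $k$. By homogeneity, each derivative of $q$ decays faster than any power of $\rho(-1,z)$.
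\end{proof}

When they act on $q$, the fields $\hat Z_i$ are evaluated at $r=-1$. Ratios such as $|\hat Zq|^2/q$ are set to $0$ where the denominator vanishes.

\begin{lemma}\label{lem:fisher}
(a) We have $\int|\hat Zq|^2/q\;dz=\nu\int q\,dz$.

\noindent(b) The set $\{q>0,\ \hat Zq=0\}$ has Lebesgue measure zero.

\noindent(c) For almost every $z$, the ratio $|Z^\ve g_\ve|^2/g_\ve$ at $(-1,z)$ tends to $|\hat Zq|^2/q$ at $z$.
\end{lemma}

\begin{proof}
(a) Let $E=\sum_jw_jz_j\partial_{z_j}$, a field with divergence $\nu$. Homogeneity gives
\begin{equation}\label{euler}
2r\,\partial_r\hat g+E\hat g=-\nu\hat g .
\end{equation}
At $r=-1$, together with $\hat\cA\hat g=0$, this reads $\sum_i\hat Z_i^2q+\operatorname{div}(qE)=0$. We multiply by $\log(1+q/\kappa)$, where $\kappa>0$, and integrate by parts. The fields $\hat Z_i$ have zero divergence and $q$ is a Schwartz function, so
\[
\int\frac{|\hat Zq|^2}{q+\kappa}=-\int\frac{q\,Eq}{q+\kappa}=\nu\int\big(q-\kappa\log(1+q/\kappa)\big).
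\]
Let $\kappa\downarrow0$, with monotone convergence on the left and dominated convergence on the right.

(b) We use repeatedly that the gradient of a smooth function vanishes almost everywhere on its zero set. Let $S=\{r<0,\ \hat Z\hat g=0\}$. Almost everywhere on $S$ we have $\hat Z_i^2\hat g=0$, and then $\partial_r\hat g=0$ by the equation. By induction, every nonempty product of $\partial_r,\hat Z_1,\dots,\hat Z_d$ annihilates $\hat g$ almost everywhere on $S$.

By Lemma \ref{lem:nil}, the full gradient of $\hat g$ vanishes almost everywhere on $S$. By \eqref{euler}, so does $\hat g$. Thus $S\cap\{\hat g>0\}$ is a null set. It is invariant under the dilations, so its section at $r=-1$ is null too.

(c) This is clear where $q(z)>0$. At almost every zero $z$ of $q$, the Hessian of $q$ vanishes. At such a point, Lemma \ref{lem:glaeser} gives, for every $\delta>0$,
\[
\limsup_{\ve\downarrow0}\frac{|\nabla_zg_\ve|^2}{g_\ve}(-1,z)\le2\sup_{|z'-z|\le\delta}\|\nabla^2q(z')\| .
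\]
The right-hand side tends to $0$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
(i) Let $O'$ be a neighborhood of $\mathbf e$ on which \eqref{near} holds and $G(o,\cdot)$ is bounded. Put $s=\ve^2$. On the event $\{\xi_{T-s}\in O'\}$, define $\Theta_s$ by $\xi_{T-s}=\Delta_\ve(-1,\Theta_s)$. On this event,
\[
\sqrt s\,u_{T-s}=\frac{Z^\ve g_\ve}{g_\ve}(-1,\Theta_s),\qquad s^{\nu/2}g(\xi_{T-s})=g_\ve(-1,\Theta_s).
\]
By Lemma \ref{lem:green}(a) and $(D_3)$, the sub-probability density of $\Theta_s$ under $\PP^y$ is
\[
k_\ve(z)\,g_\ve(-1,z),\qquad\text{where}\quad k_\ve(z)=\frac{G(o,\Delta_\ve(-1,z))}{G(o,\mathbf e)}\,\mathbf 1_{O'}(\Delta_\ve(-1,z)).
\]
The functions $k_\ve$ are uniformly bounded and tend to $1$ pointwise. Where $k_\ve\neq0$, \eqref{near} bounds both $g_\ve$ and $|Z^\ve g_\ve|^2/g_\ve$ by $C\rho(-1,z)^{-\nu-2}$. This bound is integrable, because $\{z:\rho(-1,z)\le K\}$ has volume at most $CK^\nu$.

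Dominated convergence and \eqref{out} now show that $\int q=1$. They also show that, if $\Theta$ has density $q$,
\begin{equation}\label{law}
\big(\sqrt s\,u_{T-s},\ s^{\nu/2}g(\xi_{T-s})\big)\longrightarrow\big(U,\ q(\Theta)\big)\quad\text{in law},\qquad U=\frac{\hat Zq}{q}(\Theta).
\end{equation}
By Lemma \ref{lem:fisher}(a) and (b), $\E|U|^2=\nu$ and $U\neq0$ almost surely. The convergence of the second moment follows from Lemma \ref{lem:fisher}(c) and the same domination.

(ii) Write $\ell=\log(1/s)$ and $\log R_{T-s}=\frac\nu2\ell+\gamma_s$. By Lemma \ref{lem:scale}, $\gamma_s\le C$. For $\lambda>0$ and small $s$, the bounds just used give
\begin{equation}\label{tail}
\PP^y(\gamma_s<-\lambda)\le Cs+C\int\min\big(e^{-\lambda},\rho(-1,z)^{-\nu-2}\big)\,dz\le Cs+Ce^{-2\lambda/(\nu+2)} .
\end{equation}
Take $s=2^{-k}$ and $\lambda=\sqrt k$. By the Borel--Cantelli lemma, $\gamma_s=o(\ell)$ almost surely along this sequence.

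The local martingale $I_t=\int_0^tu\cdot dB$ has bracket $A_t$, and \eqref{logR} becomes
\begin{equation}\label{balance}
A_{T-s}+2I_{T-s}=\nu\ell+2\gamma_s .
\end{equation}
On the event that $A$ is bounded, $I$ converges, which contradicts \eqref{balance}. So $A_t\to\infty$ almost surely. Write $I_t=\beta(A_t)$, with $\beta$ a Brownian motion. Then $I_t/A_t\to0$, and $A_{T-s}/\ell\to\nu$ along $s=2^{-k}$. Since $A$ is increasing, this holds as $s\downarrow0$.

By \eqref{tail}, $\gamma_s/\sqrt\ell\to0$ in probability. By Brownian scaling and $A_{T-s}/\ell\to\nu$, also $(\beta(A_{T-s})-\beta(\nu\ell))/\sqrt\ell\to0$ in probability. Thus \eqref{balance} shows that $(A_{T-s}-\nu\ell)/\sqrt\ell$ has the same limit law as $-2\beta(\nu\ell)/\sqrt\ell$, which is $\mathcal N(0,4\nu)$.

(iii) On $[0,T)$ we have $\int\sigma\,dW=\int\sigma\,dB+\int\sigma u\,dt$, and the first term is a martingale on $[0,T]$. By uniqueness of the decomposition, the process extends to a continuous semimartingale if and only if $\int_0^T|\sigma||u|\,dt<\infty$ almost surely. The integral over $[0,t]$ is finite for each $t<T$, since $A_t<\infty$.

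Suppose that $\int_0^T|\sigma(t)|(T-t)^{-1/2}dt<\infty$. By (i), for some $t_0<T$,
\[
\E^y\int_{t_0}^T|\sigma(t)|\,|u_t|\,\mathbf 1_{O'}(\xi_t)\,dt<\infty .
\]
Almost surely $\xi_t\in O'$ for all $t$ close to $T$, so $\int_0^T|\sigma||u|\,dt<\infty$.

If the deterministic integral diverges, apply Lemma \ref{lem:jeulin} to $J_t=\sqrt{T-t}\,|u_t|$ and $\theta(t)=|\sigma(t)|/\sqrt{T-t}$. Its hypothesis holds by \eqref{law}, because $U\ne0$ almost surely. We get $\int_0^T|\sigma||u|\,dt=\infty$ almost surely.
\end{proof}

\section{Bridges without the bracket condition}\label{sec:beyond}

An analytic equation satisfies H\"ormander's condition on a suitable submanifold of space-time, to which we apply the previous two sections.

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
By Nagano's theorem \cite{Nagano}, $\R\times M$ is partitioned into connected immersed submanifolds, the leaves, whose tangent space at each point is spanned by the Lie algebra generated by $Z_0,\dots,Z_d$. We now let $N$ denote the leaf through $o$.

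We first check that $\xi$ is the maximal solution of the equation on $N$. Almost surely, the Stratonovich lift of $(t,W_t)$ is a geometric rough path, and $\xi$ solves the corresponding rough differential equation until it explodes. With smooth vector fields, such equations have unique local solutions, forward and backward in time, and are preserved by smooth maps that relate the vector fields \cite{FV}.

Fix such a path and a time $t$ before explosion. Solve the equation inside the leaf through $\xi_t$, in both directions of time. By uniqueness in $\R\times M$, near time $t$ the path $\xi$ lies in that leaf, is continuous for its topology, and solves the equation there. By connectedness the leaf is always $N$. Every solution in $N$ is also a solution in $\R\times M$, so $\xi$ is maximal in $N$.

With $\tau$ the restriction of $t$, the leaf $N$ satisfies \eqref{frame}, and $\cH=N$. If $\dim N=1$, then $X$ is deterministic, the conditioning has no effect, and the statement holds with $u=0$ and $\nu=0$.

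Otherwise, by Lemma \ref{lem:green}, $\xi_T$ has a smooth density on the manifold $N\cap\{\tau=T\}$. This density is positive at almost every point for the law of $\xi_T$. By the Markov property, the laws $(D_3)$ attached to these points are a version of the conditional law given $\xi_T$ on each $\cF_t$, $t<T$, and hence on $\Omega$. The proofs of Theorems \ref{thm:semi} and \ref{thm:asym} apply to each of them. Finally, the inclusion of $N$ in $\R\times M$ is smooth, so it preserves semimartingales.
\end{proof}

The counterexample is a Gaussian conditioning of the type studied in \cite{CMJ}. Its degeneracy is placed just inside the range where the operator stays hypoelliptic, as in the infinitely degenerate examples of \cite{KS}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For small $s>0$ let $\psi(s)=s^{-1}|\log s|^{-2}$. Near $0$ this function is decreasing and convex, and
\begin{equation}\label{psi}
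s\,\psi(s)\to0,\qquad|\psi'(s)|\sim s^{-2}|\log s|^{-2},\qquad\int_{0}\sqrt{|\psi'(s)|}\,ds=\infty .
\end{equation}
Choose a smooth, odd and bounded function $\varphi$ on $\R$, with $\varphi'>0$ off the origin and $\varphi=e^{-\psi}$ for small $s>0$. Put $v(s)=(1,\varphi(s))^\top$, and take
\[
V_0=0,\qquad V_1(t,z)=v(T-t).
\]
For $t<t'$, the increment $X_{t'}-X_t$ is a centered Gaussian vector with covariance
\[
\Gamma(t,t')=\int_{T-t'}^{T-t}v(r)v(r)^\top dr,\qquad
\det\Gamma(t,t')=\frac12\iint_{[T-t',T-t]^2}(\varphi(r)-\varphi(r'))^2\,dr\,dr'>0 .
\]
So the transition densities are smooth and positive.

\emph{Hypoellipticity.} Let $t,t'$ stay in a bounded set, and put $\delta=t'-t$. The largest eigenvalue of $\Gamma(t,t')$ is at most $C\delta$. For small $\delta$, we have $\varphi'\geq e^{-\psi(\delta/8)}$ on the part of $[T-t',T-t]$ outside $(-\delta/8,\delta/8)$. Keeping only the pairs with $|r-r'|\geq\delta/2$, we get
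\begin{equation}\label{det}
\det\Gamma(t,t')\geq c\,\delta^4e^{-2\psi(\delta/8)}=e^{-o(1/\delta)} .
\end{equation}
The Green kernel $G((t,z),(t',z'))$ is the transition density for $t<t'$, and zero otherwise. On a compact set where $z\ne z'$, each of its derivatives is bounded, for small $\delta>0$, by $C(\det\Gamma)^{-k}e^{-c/\delta}$ for some $k$. By \eqref{det} this tends to $0$ with $\delta$. Hence $G$ is smooth off the diagonal.

Taking the Fourier transform in $z$, we have
\[
\widehat{Gf}(t,\omega)=\int_0^\infty e^{-\omega^\top\Gamma(t,t+\delta)\omega/2}\,\hat f(t+\delta,\omega)\,d\delta ,
\]
and there is a similar formula for the transpose of $G$. So both operators map $C_c^\infty$ continuously into $C^\infty$, and $\cA Gf=G\cA f=-f$. An operator that has a two-sided fundamental kernel with these mapping properties, smooth off the diagonal, is hypoelliptic, and so is its adjoint. This is Schwartz's theorem \cite[Chapter 52]{Treves}.

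\emph{The drift of the bridge.} Put $s=T-t$ and $\Gamma_s=\Gamma(T-s,T)$. Formula \eqref{drift} gives
\[
u_t=v(s)^\top\Gamma_s^{-1}(y-X_t).
\]
Under the bridge law, $y-X_t$ is Gaussian with covariance $\Gamma_s-\Gamma_s\Gamma_T^{-1}\Gamma_s$, which is at least $\Gamma_s/2$ for small $s$. By convexity of $\psi$, we have $\int_0^s\varphi^2\le\varphi(s)^2/(2|\psi'(s)|)$. The Cauchy--Schwarz inequality now gives
\[
\Var(u_t)\geq\frac12\,v(s)^\top\Gamma_s^{-1}v(s)\geq\frac{\varphi(s)^2}{2\int_0^s\varphi^2}\geq|\psi'(s)| .
\]
Since $u_t$ is Gaussian, $J_t=|u_t|/\sqrt{\Var(u_t)}$ satisfies $\PP^y(J_t\le\kappa)\le\kappa$ for all $\kappa>0$, whatever the mean of $u_t$. By \eqref{psi} and Lemma \ref{lem:jeulin}, applied on an interval ending at $T$, we have $\int_0^T|u_t|\,dt=\infty$ almost surely. Hence the first coordinate of $X$, which equals $x^1+W$, is not a semimartingale on $[0,T]$.
\end{proof}

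\appendix
\section{Analytic and probabilistic tools}

The first statement is H\"ormander's theorem \cite{Hormander} with uniform constants. It follows from Kohn's local subelliptic estimates \cite{Kohn}, in the parameter-dependent form of \cite[Appendix B]{CHT}, and from the embedding of compactly supported measures in a Sobolev space of negative order.

\begin{lemma}\label{lem:hypo}
Let $D$ be an open subset of a Euclidean space. For $\ve\in[0,\ve_0]$, let
\[
\mathcal P_\ve=\frac12\sum_{i=1}^d(S_i^\ve)^2+S_0^\ve+c^\ve,
\]
where the vector fields $S_i^\ve$ and the function $c^\ve$ depend continuously on $\ve$ in $C^\infty_{\rm loc}(D)$. Assume that $S_0^\ve,\dots,S_d^\ve$ and their brackets up to a fixed length span the space at each point of $D$, for every $\ve$. Then every finite measure $f$ on $D$ with $\mathcal P_\ve f=0$ has a smooth density. For each compact $K\subset D$ and each $k$,
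\[
\|f\|_{C^k(K)}\le C\,\|f\|_{L^1(D)},
\]
with $C$ independent of $\ve$ and $f$.
\end{lemma}

The second is a local form of Glaeser's inequality \cite{Glaeser}.

\begin{lemma}\label{lem:glaeser}
Let $f\geq0$ be of class $C^2$ on the closed ball of radius $\delta$ about $z$, with $\|\nabla^2f\|\le K$ there. Then $|\nabla f(z)|^2\le f(z)\big(2K+4f(z)/\delta^2\big)$.
\end{lemma}

\begin{proof}
We may assume $K>0$. Taylor's formula gives $0\le f(z)-\lambda|\nabla f(z)|+K\lambda^2/2$ for $0\le\lambda\le\delta$. Take $\lambda=\min(\delta,|\nabla f(z)|/K)$.
\end{proof}

The third is a version of Jeulin's lemma \cite{Jeulin}.

\begin{lemma}\label{lem:jeulin}
Let $(J_t)_{t<T}$ be a nonnegative measurable process under a probability $\mathbb Q$, such that
\[
\lim_{\kappa\downarrow0}\ \limsup_{t\uparrow T}\ \mathbb Q(J_t\le\kappa)=0.
\]
Let $\theta\geq0$ be a measurable function with $\int_{t_0}^T\theta=\infty$ for every $t_0<T$. Then $\int_0^T\theta(t)J_t\,dt=\infty$ almost surely.
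\end{lemma}

\begin{proof}
Suppose that the event $S=\{\int_0^T\theta J\,dt\le K\}$ has probability $2p>0$. Choose $\kappa>0$ and $t_0$ so that $\mathbb Q(J_t\le\kappa)\le p$ for $t>t_0$. Then
\[
K\geq\int_{t_0}^T\theta(t)\,\E_{\mathbb Q}[J_t;S]\,dt\geq\kappa p\int_{t_0}^T\theta(t)\,dt=\infty,
\]
a contradiction.
\end{proof}

\end{document}
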